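\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}
\def\ay{\mathbf{i}}
\def\ux{\underline{x}}
\def\rr{\mathfrak{r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{The range of the motivic irrationality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr gave conditions on a pencil of toric hypersurfaces which force a special value of its normal function to be irrational. We show that the facile cover, the integrality of the Picard--Fuchs operator, and the bound on the position of the singular fibers can all be deleted. We also determine every Picard--Fuchs operator allowed by the remaining conditions. There are none in four or more variables.
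\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Ap\'ery's proofs \cite{Ap} that $\zeta(2)$ and $\zeta(3)$ are irrational rest on recurrences
\begin{equation}\label{rec}
(m+1)^nu_{m+1}=P(m)u_m-Cm^nu_{m-1},
\end{equation}
with $(n,C,P)$ equal to
\begin{equation}\label{apery}
\bigl(2,\,-1,\,11x^2+11x+3\bigr)\quad\text{or}\quad\bigl(3,\,1,\,(2x+1)(17x^2+17x+5)\bigr).
\end{equation}
Kerr \cite[Thm.~3.2]{Ke} turned these proofs into a criterion for any $n$. To a suitable Laurent polynomial $\phi(x_1,\ldots,x_n)$ he attaches a truncated higher normal function $\tilde V_\phi(\lambda)$ on the pencil $\phi=\lambda$, and he proves that $\tilde V_\phi(0)\notin\QQ^\times$. Positivity and strong temperedness single out the number $\tilde V_\phi(0)$. A group of structural hypotheses says that the pencil carries a variation of Hodge structure of rank $n$ with two conifold points, and has an involution exchanging $\lambda=0$ and $\infty$. Three further hypotheses drive the Diophantine argument:
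\begin{itemize}[leftmargin=*]
\item the pencil has a facile cover (for $n\ge4$ this includes a case of the Hyperplane Conjecture);
\item the Picard--Fuchs operator has integer coefficients; and
\item one conifold point has modulus $\rr_\phi<e^{-n}$.
\end{itemize}
Examples are given in \cite{Ke} for $n\le3$, and finding examples with $n\ge4$ is put forward there as a goal.

In this paper we remove all three of these hypotheses, and settle the question of examples. \emph{The structural hypotheses alone force $n\le3$, and $\tilde V_\phi(0)$ is then a nonzero rational multiple of $\log(1+b^{-1})$ for some $b\in\ZZ_{>0}$, of $\zeta(2)$, or of $\zeta(3)$} (Theorem \ref{main}). It is therefore irrational. The weaker conclusion ``$\notin\QQ^\times$'' holds even without positivity, and with temperedness in place of strong temperedness.

The proof has two halves. The first shows that the bound on $\rr_\phi$ is automatic. Because the coefficients of $\phi$ are integers, the set $\{|\phi|\le e^L\}$ cannot have too large a volume. This constrains the Hodge metric at a cusp, and a curvature estimate then pushes the two conifold points apart.

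The second half makes no reference to Laurent polynomials. It shows that, up to scaling, \eqref{apery} lists all recurrences \eqref{rec} over $\QQ$ with $n\ge2$ which come from an integral variation of this kind and whose characteristic roots have ratio at least $e^{2n}$ in modulus (Theorem \ref{rigid}). We study the monodromy along a circle separating the conifold points. Its eigenvalues obey a quantization condition, whose quantum numbers we find by moving the conifold points to $0$ and $\infty$. For $n\ge4$ the eigenvalues turn out to lie too close to $-1$ for the monodromy to be integral.

Computer searches for such recurrences have been made by Zagier \cite{Za} for $n=2$, and the known three-term cases of order four are collected by Almkvist and van Straten \cite{AvS}. We know of no earlier nonexistence theorem covering all $n\ge 4$. In another direction, Zudilin \cite{Zu}, Calegari--Dimitrov--Tang \cite{CDT} and Brown \cite{Br} have relaxed the inequality between decay and denominators which Ap\'ery's method needs. Their criteria apply to much more general sequences, but still require an inequality of this kind and a denominator bound. The recent proofs that $\zeta(5)$ is irrational \cite{Fa,Da} use determinants. Our result yields no new irrational number; it shows that none can come from the criterion of \cite{Ke}.

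Several tools are borrowed. We use Simpson's correspondence \cite{Si}, and curvature bounds of the kind studied in \cite{Li,LM}. The volume computation is in the spirit of \cite{AGIS}. The Mellin transform in \S\ref{S4} is a gamma function in the sense of Bloch and Vlasenko \cite{BV}. Its treatment by a difference Wronskian and a quantization condition follows work on the quantum Toda chain by Gutzwiller, Pasquier--Gaudin \cite{PG} and Kozlowski--Teschner \cite{KT}; see \cite{BRT} for the link with monodromy.

The main theorem is stated and proved in \S\ref{S3}, granting Theorem \ref{rigid}, whose proof occupies \S\S\ref{S4}--\ref{S5}. Both rely on \S\ref{S2}. We write $\delta=t\partial_t$, $\bar\delta=\bar t\partial_{\bar t}$, and $\QQ(n)=(2\pi\ay)^n\QQ$.

\section{Ap\'ery operators}\label{S2}

In this section $n\ge2$.

\begin{defn}
An \emph{Ap\'ery operator} is an operator
\[
D=\delta^n-tP(\delta)+Ct^2(\delta+1)^n,\qquad P(x)=a(x+\tfrac12)^n+O(x^{n-2})\in\CC[x],
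\]
such that $C\ne0$ and $R(t):=1-at+Ct^2$ has distinct roots $t_1,t_2$, numbered so that $|t_1|\le|t_2|$. Put $\U:=\CC^\times\setminus\{t_1,t_2\}$. We call $D$ \emph{polarized} if its solutions are the periods of a section $\omega$ of $\mathcal F^{n-1}\V$, where $\V$ is a polarized complex variation of Hodge structure (VHS) on $\U$ with $h^{n-1,0}=\cdots=h^{0,n-1}=1$. We call it \emph{$\ZZ$-polarized} if, in addition, its monodromy group is conjugate into $\mathrm{GL}_n(\ZZ)$.
\end{defn}

The recurrence of $D$ is \eqref{rec}. The exponents of $D$ are all $0$ at $t=0$, all $1$ at $\infty$, and $0,1,\ldots,n-2,\frac n2-1$ at $t_i$. If $M_i$ is the monodromy about $t_i$, then $\ker(M_i-I)$ is the hyperplane of solutions holomorphic at $t_i$, and the image of $M_i-I$ is spanned by a solution of exact order $\frac n2-1$. The Wronskian with respect to $\delta$ is a constant times $R^{-n/2}$. There is a converse.

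\begin{lem}\label{shape}
Let $S$ be an $n$-dimensional monodromy-stable space of multivalued holomorphic functions on $\U$. Assume that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item for $f\in S$, both $f$ near $0$ and $tf$ near $\infty$ are polynomials in $\log t$ with holomorphic coefficients;
\item near $t_i$, with $z=t-t_i$, $S$ has a basis consisting of $n-1$ holomorphic functions and one function $f_0+z^{n/2-1}f_1$ \textup{(}$n$ odd\textup{)} or $f_0+z^{n/2-1}f_1\log z$ \textup{(}$n$ even\textup{)}, with $f_0,f_1$ holomorphic.
\end{enumerate}
Then $S$ is the solution space of an Ap\'ery operator.
\end{lem}

\begin{proof}
Let $\mathrm{Wr}$ be the Wronskian of a basis. The local monodromies have determinant $\pm1$, so $R^n\mathrm{Wr}^2$ is single-valued. It grows at most like a power of a logarithm at each puncture, so it is a nonzero constant. The coefficients of the monic annihilator $D'$ of $S$ are single-valued quotients of minors by $\mathrm{Wr}$. By (i) and (ii) they are holomorphic on $\PP^1$ apart from simple poles at the $t_i$. Thus $RD'$ is a polynomial of degree $\le2$ in $t$.

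Since $\mathrm{Wr}(0)\neq0$, evaluating the holomorphic coefficients in (i) at $0$ leaves $n$ independent polynomials in $\log t$. Hence $D'=\delta^n$ at $t=0$, and likewise $D'=(\delta+1)^n$ at $\infty$. The coefficient of $\delta^{n-1}$ is determined by $\mathrm{Wr}$.
\end{proof}

Let $D$ be polarized, and let $e_j$ be the component of $\nabla_\delta^j\omega$ in $\V^{n-1-j,j}$. It vanishes nowhere, by Griffiths transversality and the formula for the Wronskian. Using the Hodge norm, put
\[
h_p:=\prod_{j<p}\|e_j\|^2,\qquad w_p:=\log\frac{\|e_p\|^2}{\|e_{p-1}\|^2}=\log\frac{h_{p-1}h_{p+1}}{h_p^2}.
\]
With $e_{-1}=e_n=0$, the connection is
\begin{equation}\label{conn}
\nabla_\delta e_j=(\delta\log\|e_j\|^2)\,e_j+e_{j+1},\qquad\nabla_{\bar\delta}e_j=e^{w_j}e_{j-1},
\end{equation}
and its flatness gives the Toda equations
\begin{equation}\label{toda}
\delta\bar\delta\log h_p=-e^{w_p}\quad(0<p<n),\qquad\delta\bar\delta\log h_n=0.
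\end{equation}
By Jacobi's identity, $h_p=(-1)^{p(p-1)/2}\det(\delta^i\bar\delta^jh_1)_{0\le i,j<p}$. Let $\eta_j$ be $0$, $\frac12$ or $1$ according as $j$ is less than, equal to, or greater than $\frac{n-1}2$. Let $\varrho_\U|dt/t|$ be the complete metric of curvature $-1$ on $\U$.

\begin{lem}\label{growth}
\textup{(a)} We have $4e^{w_p}\le p(n-p)\varrho_\U^2$.

\textup{(b)} In a local coordinate $z$ at a puncture, $\|e_j\|=|z|^{k+o(1)}$, where $k=0$ at $t=0$, $k=1$ at $\infty$, and $k=-\eta_j$ at $t_1$ and $t_2$.
\end{lem}

\begin{proof}
Put $v_p=e^{w_p}/(p(n-p))$. At a point where $v_p$ is the largest of $v_1,\ldots,v_{n-1}$, \eqref{toda} gives
\[
\delta\bar\delta\log v_p=2e^{w_p}-e^{w_{p-1}}-e^{w_{p+1}}\ge2v_p ,
\]
with $e^{w_0}=e^{w_n}=0$. So $2(\max_pv_p)^{1/2}|dt/t|$ has a supporting metric of curvature $\le-1$ at each point. Ahlfors' lemma \cite{Ah} gives (a).

By (a), the norms of flat sections of $\V$ and $\V^\vee$ grow at most like powers of $\log|z|$ in a sector. Hence $h_p^{1/2}=\|\omega\wedge\cdots\wedge\nabla_\delta^{p-1}\omega\|$ agrees, up to a factor $|z|^{o(1)}$, with the largest $p\times p$ Wronskian formed from a basis of solutions. If $\epsilon_0\le\epsilon_1\le\cdots$ are the exponents, this has order $\sum_{j<p}\epsilon_j$ at $0$ and $\infty$, and order $\sum_{j<p}(\epsilon_j-j)$ at $t_i$. This proves (b).
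\end{proof}

We use the following results of Simpson \cite[Main Theorem, Thms.~6--8]{Si}. On a punctured compact curve, a stable filtered regular Higgs bundle of degree zero has a tame harmonic metric whose orders of growth are the given weights. This metric is unique up to a scalar, and its flat connection has regular singularities. Systems of Hodge bundles correspond to polarized complex VHS. For these, the graded piece of weight $k$ at a puncture contributes the monodromy eigenvalue $e^{-2\pi\ay k}$, with the Jordan type of the residue of the Higgs field.

\begin{prop}\label{exist}
For each $n$ and $R$ there is exactly one polarized Ap\'ery operator. Moreover:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $P(-1-x)=(-1)^nP(x)$, and each $w_p$ is invariant under $t\mapsto1/(Ct)$;
\item $P$ is real if $R$ is real;
\item the local system of solutions has an antilinear automorphism.
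\end{enumerate}
\end{prop}

\begin{proof}
Consider the Higgs bundle $\bigoplus_{j<n}\mathcal O_\U e_j$ with $\theta e_j=e_{j+1}\,dt/t$, filtered by the orders in Lemma \ref{growth}(b). The $j$th line has degree $1-2\eta_j$, so the total degree is $0$. The proper nonzero $\theta$-stable subbundles are the $\bigoplus_{j\ge p}\mathcal O_\U e_j$, of degree $-\min(p,n-p)$. So this Higgs bundle is stable. Every polarized Ap\'ery operator gives a harmonic metric on it, and is recovered from that metric by \eqref{conn}. This proves uniqueness.

Conversely, take the VHS provided by Simpson's theorem, with $\omega=e_0$. Lemma \ref{growth}(a) holds for it, and the proof of (b), read backwards, shows that the periods of $\omega$ have the exponents of an Ap\'ery operator. For $n$ even, the weights at $t_i$ are integers and the residue of $\theta$ has rank one. For $n$ odd, exactly one weight is not an integer and the graded residue is zero. In both cases $M_i-I$ has rank one. Its image has order $\frac n2-1$, since that is the only repeated or nonintegral exponent. So Lemma \ref{shape} applies, and existence follows.

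The substitution $f(t)\mapsto t^{-1}f(1/(Ct))$ turns $D$ into the Ap\'ery operator with polynomial $(-1)^nP(-1-x)$, polarized by the pullback of $\V$. Uniqueness gives (a). The substitution $f(t)\mapsto\overline{f(\bar t)}$ gives (b). By (a), the adjoint of $D$ for $dt/t$ is $(-1)^nD$, so the local system is self-dual. The polarization identifies its dual with its conjugate, whence (c).
\end{proof}

Fix $c=\pm1$. For real $\alpha>1$, let $D_\alpha$ be the polarized Ap\'ery operator with
\[
t_1=\alpha^{-1},\qquad t_2=c\alpha,\qquad C=c,
\]
and let $P_\alpha$ be its polynomial.

\begin{lem}\label{cont}
$P_\alpha$ is continuous in $\alpha$, and $\alpha^{-1}P_\alpha(x)\to(x+\frac12)^n$ as $\alpha\to\infty$.
\end{lem}

\begin{proof}
Put $\sigma_p=\sum_{j<p}\eta_j$, and let $\mu_p$ be the measure with density $e^{w_p}/(\pi|t|^2)$, with $\mu_n=0$. By \eqref{toda} and Lemma \ref{growth}(b), the function $\log h_p+\sigma_p\log|R|^2$ is superharmonic on $\CC$, has no mass at the punctures, and is $-(p-2\sigma_p+o(1))\log|t|^2$ at infinity. The Riesz representation therefore gives
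\begin{equation}\label{riesz}
\delta\log h_p=-\int\frac{t\,d\mu_p(\zeta)}{t-\zeta}-\sigma_p\frac{\delta R}{R},\qquad\mu_p(\CC)=p-2\sigma_p=\min(p,n-p).
\end{equation}

Let $\alpha_k\to\alpha\in(1,\infty)$. By Lemma \ref{growth}(a) and \eqref{riesz}, the functions $\delta\log h_p$ are locally bounded and equicontinuous, uniformly in $k$. Along a subsequence, the coefficients of \eqref{conn} thus converge locally uniformly. The gradients of the $w_p$ are locally bounded, so each limit of $e^{w_p}$ is either positive or identically zero. The hyperbolic area forms converge pointwise and all have mass $4\pi$, so they converge in $L^1$. Hence $\mu_p$ loses no mass, and the limit is positive for $0<p<n$.

Normalize $\|e_0\|=1$ at a base point. Then the metrics and the flat sections converge, and the limit is again a polarized VHS. The periods are holomorphic and their Wronskian does not tend to zero, so $D_{\alpha_k}$ converges to a polarized Ap\'ery operator. By uniqueness this is $D_\alpha$.

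As $\alpha\to\infty$, we have $\varrho_\U\to0$ and $\delta R/R\to1$ on compact subsets of $\CC^\times$. So $e^{w_p}\to0$ there. By Proposition \ref{exist}(a), half the mass of $\mu_p$ moves to $0$ and half to $\infty$. Thus $\delta\log h_p\to-p/2$ by \eqref{riesz}. The connection \eqref{conn} tends to $\nabla_\delta e_j=-\frac12e_j+e_{j+1}$, $\nabla_{\bar\delta}e_j=0$. Therefore $R^{-1}D_\alpha\to(\delta+\frac12)^n$, as required.
\end{proof}

\section{All the special values}\label{S3}

We recall the setting of \cite[\S3]{Ke}. Let $\phi\in\ZZ[x_1^{\pm1},\ldots,x_n^{\pm1}]$, $n\ge1$, have reflexive Newton polytope $\Delta$. Let $X_t$ be the toric compactification of $\{1-t\phi=0\}$, put $\lambda=1/t$, and set
\[
\omega:=(2\pi\ay)^{1-n}\operatorname{Res}_{X_t}\frac{dx_1/x_1\wedge\cdots\wedge dx_n/x_n}{1-t\phi}.
\]
Let $\V_\phi$ be the smallest sub-VHS of $H^{n-1}(X_t)$ containing $\omega$. It has $\delta_\phi$ singular points in $\CC^\times$, and $\rr_\phi$ is their smallest modulus. One calls $\phi$
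\begin{itemize}[leftmargin=*]
\item \emph{principal} if $H^{n-1}(X_t)$ is pure and $\V_\phi$ has rank $n$, with all Hodge numbers $1$;
\item \emph{of conifold type} if the singularities which $X_t$ acquires at the singular points in $\CC^\times$ are ordinary double points in the torus;
\item \emph{involutive} if $t\mapsto\pm1/t$ lifts to a birational self-map of the pencil over $\QQ$.
\end{itemize}
Under these conditions the following facts are recorded in \cite{Ke}. The variation $\V_\phi$ is irreducible, carries a lattice, and is polarized by cup product on a desingularization. Its monodromy at $0$ and $\infty$ is maximally unipotent, and both $\omega$ and $t\omega$ are sections of the canonical extension. At the other singular points the periods have the Picard--Lefschetz form (ii) of Lemma \ref{shape}. The series of constant terms $A(t)=\sum_k[\phi^k]_{\underline0}\,t^k$ is the period of $\omega$ over a rational cycle. Write $D_\phi$ for the Picard--Fuchs operator of $\omega$.

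If $\phi$ is \emph{tempered}, the symbol $\{x_1,\ldots,x_n\}$ lifts to motivic cohomology. It then defines a section $\nu_\phi$ of $\V_\phi$ modulo its $\QQ(n)$-local system, satisfying
\begin{equation}\label{nabla}
\nabla_\delta\nu_\phi=(2\pi\ay)^{n-1}\omega
\end{equation}
\cite[\S3.1, Step 2]{Ke}. The function $V_\phi(\lambda)=\langle\nu_\phi,t\omega\rangle$ is defined modulo $\QQ(n)$-periods of $t\omega$. If $\phi$ is \emph{strongly tempered}, it has a single-valued holomorphic branch $\tilde V_\phi$ off $\phi(\RR_{<0}^n)$.

The examples of \cite[\S5]{Ke} are
\begin{gather*}
\phi_{1,b}=2b+1-x-\frac{b(b+1)}x\quad(b\in\ZZ_{>0}),\\
\phi_2=\frac{(1-x_1)(1-x_2)(1-x_1-x_2)}{x_1x_2},\\
\phi_3=\frac{(x_1-1)(x_2-1)(x_3-1)(1-x_1-x_2+x_1x_2-x_1x_2x_3)}{x_1x_2x_3}.
\end{gather*}
The operators of $\phi_2$ and $\phi_3$ are given by \eqref{apery}. The values $\tilde V(0)$ are nonzero rational multiples of the irrational numbers $\xi=\log(1+b^{-1})$, $\zeta(2)$ and $\zeta(3)$ respectively.

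Here is our main result.

\begin{thm}\label{main}
Let $\phi(x_1,\ldots,x_n)$ be an integral Laurent polynomial which is reflexive, involutive, principal and of conifold type, with $\delta_\phi=2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item We have $n\le3$, and $\phi$ or $-\phi$ has the Picard--Fuchs operator of one of $\phi_{1,b}$, $\phi_2$, $\phi_3$. In particular $D_\phi\in\ZZ[t,\delta]$ and $\rr_\phi<e^{-n}$. Let $\xi$ be the corresponding constant.
\item If $\phi$ is tempered, every branch of $V_\phi$ holomorphic at $\lambda=0$ takes there a value in $\QQ^\times\xi+\QQ(n)$. This value is not in $\QQ^\times$.
\item If $\phi$ is strongly tempered and $\phi(-\ux)$ has positive coefficients, then $\tilde V_\phi(0)\in\QQ^\times\xi$. In particular $\tilde V_\phi(0)$ is irrational.
\end{enumerate}
\end{thm}

The proof uses the following statement, to be established in \S\S\ref{S4}--\ref{S5}.

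\begin{thm}\label{rigid}
Let $D\in\QQ[t,\delta]$ be a $\ZZ$-polarized Ap\'ery operator of order $n\ge2$. Assume that $|t_2/t_1|\ge e^{2n}$, or that $n=2$ and $|t_2/t_1|>9$. Then $n\le3$, and $D$ is obtained from one of the two operators \eqref{apery} by a substitution $t\mapsto kt$ with $k\in\QQ^\times$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Step 1: The operator}
If $n=1$, write $\phi=b_+x+a+b_-x^{-1}$ with $b_+b_-\ne0$. The involution permutes the singular values $\lambda=a\pm2\sqrt{b_+b_-}$. It cannot fix both, as that would give $a=0$ and $4b_+b_-=\pm1$. So $a^2-4b_+b_-=\pm1$. It follows that $\pm a=2b+1$ and $b_+b_-=b(b+1)$ with $b\ge1$. Since $A(t)=(1-2at+t^2)^{-1/2}$, (a) holds.

Let $n\ge2$. By Lemma \ref{shape}, $D_\phi$ is a $\ZZ$-polarized Ap\'ery operator. It is the minimal annihilator of $A\in\ZZ[[t]]$, so its coefficients are rational. The involution permutes $t_1$ and $t_2$, so $C=\pm1$. Write $|t_1|=e^{-\ell}$ and $|t_2|=e^\ell$, with $\ell\ge0$. The next two steps bound $\ell$ from below.

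\subsubsection*{Step 2: A volume}
Let $\mathrm{Vol}(L)$ be the Haar measure of $\{|\phi|\le e^L\}\subset(\CC^\times)^n$, with the compact torus given mass $1$. Write $\phi=\sum c_m\ux^m$ and $\ux=e^{u+\ay\theta}$, and put
\[
\trop(u):=\max_{c_m\ne0}\bigl(\langle m,u\rangle+\log|c_m|\bigr).
\]
We claim that
\begin{equation}\label{vol}
\mathrm{Vol}(L)=\vol\{u\in\RR^n:\trop(u)\le L\}+o(L^{n-1}).
\end{equation}
For fixed $u$, $e^{-\trop(u)}\phi$ is a trigonometric polynomial in $\theta$ with fixed frequencies, whose largest coefficient has modulus $1$. By Remez's inequality, the set where its modulus is $\le\epsilon$ has measure $O(\epsilon^\gamma)$ for some $\gamma>0$, uniformly in $u$. Fix a large $K$, and divide $\RR^n$ into four parts.
\begin{itemize}[leftmargin=*]
\item Where $\trop<L-K$, we have $|\phi|\le e^L$ for all $\theta$.
\item The part $\trop>L+K$ contributes $O(e^{-\gamma K/2}L^{n-1})$ to $\mathrm{Vol}(L)$.
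\item Suppose $|\trop(u)-L|\le K$ and the two largest monomials are within a factor $e^K$. Then $|u|=O(L)$, and $u$ lies in two transverse slabs of width $O(K)$. This part has volume $O_K(L^{n-2})$.
\item On the rest, $\log|\phi|=\trop(u)+O(e^{-K})$. Here the two volumes in \eqref{vol} differ by $O(e^{-K}L^{n-1})$.
\end{itemize}
Letting $L\to\infty$ and then $K\to\infty$ proves \eqref{vol}.

Let $v$ be the volume of the polar polytope of $\Delta$. The volume on the right of \eqref{vol} is $vL^n+O(L^{n-1})$. It is \emph{at most} $vL^n$, because the nonzero $c_m$ are integers and so have modulus $\ge1$.

On the other hand, $h_1=\|\omega\|^2$ is a constant times $\int_{X_t}|\omega|^2$, and the Haar form is a constant times $\omega\wedge dt/t$. So $\mathrm{Vol}(L)$ is a constant times $\int_{|t|\ge e^{-L}}h_1\,|dt/t|^2$. Near $t=0$, the single-valued function $h_1$ is a Hermitian form in the periods. Hence $h_1=H(L)+O(|t|^{1/2})$, where now $L=-\log|t|$ and $H$ is a polynomial; this expansion may be differentiated. Comparing with \eqref{vol},
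\[
H(L)=\mathrm{const}\cdot(L+\kappa)^{n-1}\bigl(1+O(L^{-2})\bigr),\qquad\kappa\le0.
\]
The determinant formula gives $h_p=\mathrm{const}\cdot(L+\kappa)^{p(n-p)}(1+O(L^{-2}))$. By \eqref{toda},
\begin{equation}\label{cusp}
4e^{w_p}=\frac{p(n-p)}{(L+\kappa)^2}\bigl(1+O(L^{-2})\bigr).
\end{equation}

\subsubsection*{Step 3: Curvature}
Put $N=\sum_pp(n-p)=n(n^2-1)/6$, and form the weighted geometric mean
\[
\varrho^2:=\prod_{p=1}^{n-1}\Bigl(\frac{4e^{w_p}}{p(n-p)}\Bigr)^{p(n-p)/N}.
\]
We have $\sum_pp(n-p)w_p=(n-1)\log h_n-2\sum_{p<n}\log h_p$. So \eqref{toda} and the inequality of the means give
\[
4\delta\bar\delta\log\varrho=\frac4N\sum_pe^{w_p}\ge\varrho^2 .
\]
By Lemma \ref{growth}(b), $\varrho=|t-t_i|^{-\beta+o(1)}$ near $t_i$, where $\beta=\lfloor n^2/4\rfloor/N$. Hence $\log\varrho+\beta\log|R|$ extends to a subharmonic function on $\CC^\times$.

Let $g(u)$ be the mean of $\log\varrho$ over $|t|=e^u$. It is continuous, and it is even by Proposition \ref{exist}(a). Jensen's inequality and \eqref{cusp} give
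\[
g''\ge e^{2g}\quad(u\ne\pm\ell),\qquad e^{-g(u)}=u+\kappa+o(1)\quad(u\to\infty).
\]
On $(\ell,\infty)$ the function $g$ is convex and decreasing. So $g'^2-e^{2g}$ is nonincreasing there, with limit $0$. Thus $-g'\ge e^g$, and $e^{-g(u)}-u$ is nondecreasing with limit $\kappa\le0$. Writing $\mu=e^{g(\ell)}$, we obtain
\[
\mu\ell\ge1,\qquad-g'(\ell+)\ge\mu .
\]
In particular $\ell>0$.

Choose $k\in(0,\frac\pi{2\ell})$ with $k/\cos k\ell=\mu$, and put $g_0(u)=\log(k/\cos ku)$. Then $g_0''=e^{2g_0}$. The function $g-g_0$ vanishes at $\pm\ell$ and is convex wherever it is positive, so $g\le g_0$ on $[-\ell,\ell]$. Hence $g'(\ell-)\ge g_0'(\ell)=\mu\sin k\ell$. Now $k\ell/\cos k\ell=\mu\ell\ge1$ forces $k\ell>0.739$, so $\sin k\ell>0.67$.

Finally, the circular mean of $\log\varrho+\beta\log|R|$ is convex in $u$, and the slope of the mean of $\log|R|$ jumps by $1$ at $u=\ell$. Therefore
\[
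\beta\ge g'(\ell-)-g'(\ell+)>1.67\mu\ge1.67/\ell .
\]
Explicitly,
\begin{equation}\label{gap}
\ell>1.11\,n\quad(n\text{ odd}),\qquad\ell>1.11\,(n-n^{-1})\quad(n\text{ even}).
\end{equation}
So $\ell>n$ for $n\ge3$, and $e^{2\ell}>9$ for $n=2$. Theorem \ref{rigid} now applies, and the scaling factor is $\pm1$ because $C=\pm1$. This proves (a).

\subsubsection*{Step 4: The special value}
Changing the sign of $\phi$ if necessary, let $\phi_0$ be the example with the same operator. There is a flat isomorphism $\V_\phi\cong\V_{\phi_0}$ matching the sections $\omega$. It respects the rational structures, since on each side the rational periods are spanned by the monodromy orbit of $A(t)$. By irreducibility, it matches the polarizations up to a factor $r\in\QQ^\times$.

By \eqref{nabla}, $\nu_\phi-\nu_{\phi_0}$ is a global flat section of the rational local system tensored with $\CC/\QQ(n)$. The local system has no invariants, so this section is zero. Thus $V_\phi\equiv rV_{\phi_0}$ modulo $\QQ(n)$-periods of $t\omega$. Those periods which are holomorphic at $\lambda=0$ are the $\QQ(n)$-multiples of $A(C\lambda)$, where $C=1/(t_1t_2)$ \cite[\S3.1, Step 1]{Ke}. Since $A(0)=1$, the value in (b) lies in $\QQ^\times\xi+\QQ(n)$. For $n=1,3$ its real part is irrational, and for $n=2$ it lies in $\QQ\pi^2$. This proves (b).

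In (c), $|\phi|\ge1$ on $\RR_{<0}^n$, because the origin lies in $\Delta$. So $\tilde V_\phi$ and $\tilde V_{\phi_0}$ are holomorphic for $|\lambda|<1$. The radius of convergence of $A$ is $\rr_\phi<1$. Hence $\tilde V_\phi=r\tilde V_{\phi_0}$. \qed

\subsection{Other involutions}
A variant of the criterion \cite[Prop.~3.3]{Ke} allows the involution $t\mapsto1/(Ct)$ for any nonzero integer $C$, at the cost of assuming $\rr_\phi<e^{-n}/|C|$. This produces no new operators for $n\ge2$, even under a weaker bound.

\begin{cor}
Let $n\ge2$, and let $\phi$ be as in Theorem \ref{main}, but involutive only in the sense of \cite[Prop.~3.3]{Ke}. If $\rr_\phi\le e^{-n}|C|^{-1/2}$, then $n\le3$ and $D_\phi$ is a rescaling of one of the operators \eqref{apery}.
\end{cor}

\begin{proof}
As in Step 1, $D_\phi$ is a $\ZZ$-polarized Ap\'ery operator over $\QQ$. The involution does not fix $t_1$, so $|t_2/t_1|=|C|^{-1}\rr_\phi^{-2}\ge e^{2n}$. Apply Theorem \ref{rigid}.
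\end{proof}

\section{A long neck}\label{S4}

We return to the family $D_\alpha$, and write $c=e^{\ay\vartheta}$ with $\vartheta\in\{0,\pi\}$. Let $M$ be the monodromy along the unit circle. In this section $j$ runs over the $n$ values $-\frac{n-1}2,-\frac{n-3}2,\ldots,\frac{n-1}2$. Put
\[
T(y):=\arctan2y+0.386\,y .
\]
This function is odd and increasing, it is concave for $y\ge0$, and $T(0.374)>\pi/4$.

\begin{prop}\label{neck}
Let $n\ge3$ and $\alpha\ge e^n$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The eigenvalues of $M$ are $q_j=-e^{2\pi y_j}$, with $y_j=-y_{-j}$ real and
\[
0<T(y_{j+1})-T(y_j)\le\frac\pi{2n}.
\]
\item If $n$ is odd and $D_\alpha$ is $\ZZ$-polarized, there is $F\in\QQ[x]$ with $F(q_j)=(-1)^je^{\vartheta y_j}$ for all $j$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{neck}}

\subsubsection*{Step 1: The gamma function}
Let $\chi$ span the image of $M_1-I$, normalized by $\chi(e^{-x}/\alpha)\sim x^{n/2-1}/\Gamma(\frac n2)$ as $x\to0^+$. It is real on $(0,1/\alpha)$. Set
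\[
G(s):=\int_0^{1/\alpha}\chi(t)\,t^s\,\frac{dt}t\qquad(\re s>0).
\]
This extends meromorphically, with poles only at $s=0,-1,\ldots$, of order at most $n$. Rotating the ray of integration in $x$ and applying Watson's lemma, we get
\begin{equation}\label{watson}
G(s)=\alpha^{-s}s^{-n/2}\bigl(1+O(|s|^{-1})\bigr)\qquad(s\to\infty,\ |\arg s|\le2\pi/3).
\end{equation}
Writing $\chi=(M_1-I)f$ expresses $G$ as an integral of $ft^s\,dt/t$ along a loop from $0$ around $t_1$. Integration by parts and the self-adjointness of $D_\alpha$ then give
\begin{equation}\label{baxter}
s^nG(s)-P_\alpha(s)G(s+1)+c(s+1)^nG(s+2)=0 .
\end{equation}
Replacing $s$ by $-1-s$ and using Proposition \ref{exist}(a), we also have
\begin{equation}\label{baxter2}
cs^nG(1-s)-P_\alpha(s)G(-s)+(s+1)^nG(-1-s)=0 .
\end{equation}
Eliminating $P_\alpha$ shows that
\[
W(s):=s^n\bigl[G(s)G(-s)-c\,G(1+s)G(1-s)\bigr]
\]
has period $1$. Its poles lie at the integers, and have order $\le n$ (look at $s=0$). By \eqref{watson} it has limits of modulus $1-c\alpha^{-2}$ at $\pm\ay\infty$. So $W$ is a rational function of $e^{2\pi\ay s}$, with at most $n$ zeros modulo $\ZZ$. The zeros are stable under $s\mapsto\bar s$ and $s\mapsto1-s$. If there are $n$ of them, then $G$ has a pole of exact order $n$ at $0$.

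After the substitution $t\mapsto t/\alpha$, Lemma \ref{cont} says that $D_\alpha$ is continuous in $\alpha\in(1,\infty]$, with $D_\infty=\delta^n-t(\delta+\frac12)^n$. Hence $\alpha^sG(s)$ and $W(s)$ are continuous in $\alpha\in(1,\infty]$, and \eqref{watson} is locally uniform in $\alpha$. In particular,
\[
\hat G(s):=s^n(1+s)^{-n/2}\alpha^sG(s)
\]
is continuous in $\alpha$ for the supremum norm on $\re s\ge0$. At $\alpha=\infty$ the recurrence has order one, and \eqref{watson} identifies its solution. So as $\alpha\to\infty$,
\begin{equation}\label{limit}
\alpha^sG(s)\to\frac{\Gamma(s)^n}{\Gamma(s+\frac12)^n},\qquad W(s)\to(-\cot\pi s)^n .
\end{equation}

\subsubsection*{Step 2: Quantization}
Assume in this step that $W$ has $n$ zeros in the strip $0<\re s<1$, counted with multiplicity, and that $G$ vanishes at none of them. Let $\A$ be the $n$-dimensional algebra of holomorphic functions on the strip modulo $W$. It is generated by $q:=e^{-2\pi\ay s}$. Put $\tau(s):=G(s)/G(1-s)$. We claim that
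\begin{equation}\label{quant}
\tau^2=\pm1\quad\text{in }\A,
\end{equation}
and that the eigenvalues of $M$ are the values of $q$ at the zeros of $W$.

In $\A$ we have $G(s+k)=\tau c^kG(1-s-k)$ for all $k\in\ZZ$. Indeed, this holds for $k=0$ by definition and for $k=1$ because $W=0$. The two sides satisfy the same recurrence, by \eqref{baxter} and \eqref{baxter2}. Therefore
\[
f(t):=\sum_{k\in\ZZ}G(s+k)\,t^{-s-k}
\]
converges for $\alpha^{-1}<|t|<\alpha$. By \eqref{baxter} it is an $\A$-valued solution of $D_\alpha$, and $Mf=qf$.

The terms with $k\ge0$ sum to the Cauchy integral
\[
\Phi(s,t):=\int_0^{1/\alpha}\chi(x)\,\frac{(x/t)^s}{1-x/t}\,\frac{dx}x ,
\]
which is holomorphic at $t_2$ and singular at $t_1$. The difference $\Phi(s,t)-\Phi(\frac12,t)$ is holomorphic at $t_1$, since its kernel has no pole at $x=t$. With $t=e^{\ay\vartheta}/x$, the terms with $k<0$ sum to
\[
\tau e^{-\ay\vartheta s}\bigl(x\,\Phi(1-s,x)-G(1-s)x^s\bigr),
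\]
which is holomorphic at $t_1$. So for a linear form $l$ on $\A$, the solution $l(f)$ is holomorphic at $t_1$ if and only if $l(1)=0$. It is holomorphic at $t_2$, on the branch $\arg t=\vartheta$, if and only if $l(\tau e^{-\ay\vartheta s})=0$.

If $l(f)=0$, then $l(q^kf)=0$ for all $k$. So $l(q^k)=0$ for all $k$, and $l=0$. Thus $\A$ is dual to the space of solutions, and $M$ acts on it by $q$. The images of $M_1-I$ and $M_2-I$ on $\A$ are the lines
\begin{equation}\label{lines}
\CC\cdot1\qquad\text{and}\qquad\CC\cdot\tau e^{-\ay\vartheta s}.
\end{equation}

The antilinear automorphism of Proposition \ref{exist}(c) commutes with $q$ and preserves both lines. Scale it so that it fixes $1$. It then fixes every power of $q$, so it is the map $b(s)\mapsto\overline{b(1-\bar s)}$. This map sends $\tau e^{-\ay\vartheta s}$ to $c\,\tau^{-1}e^{-\ay\vartheta s}$. Hence $\tau^2$ is a constant in $\A$. Applying $s\mapsto1-s$ shows that the constant is $\pm1$, proving \eqref{quant}.

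\subsubsection*{Step 3: An a priori estimate}
When $G$ has no zeros in $\re s\ge0$, let $\Theta(y):=-\arg G(\frac12+\ay y)$, taken continuous with $\Theta(0)=0$. Then $\Theta$ is odd, and $\tau(\frac12+\ay y)=e^{-2\ay\Theta(y)}$. Call $\alpha\ge e^n$ \emph{good} if $G$ has no zeros in $\re s\ge0$, and $W$ has $n$ zeros $\frac12+\ay y_j$ with
\begin{equation}\label{good}
y_j\in(-\tfrac12,\tfrac12),\qquad\Theta(y_j)=\pi j/2 .
\end{equation}
We show that for good $\alpha$,
\begin{equation}\label{apriori}
\Theta'(y)\ge nT'(y)\qquad(|y|\le\tfrac12).
\end{equation}

The set $\{y_j\}$ is symmetric about $0$, and $W$ is a constant times $\prod_j\cos\pi(s-\ay y_j)/\sin^n\pi s$. Put $\epsilon=\alpha^{-2}$, and write
\[
G=G_0E,\qquad G_0(s):=\frac{\alpha^{-s}\,\Gamma(s)^n}{\prod_j\Gamma(s+\frac12+\ay y_j)} .
\]
On $\re s\ge0$ the function $E$ is holomorphic, has no zeros, and tends to $1$ at infinity. For real $x\neq0$, the reflection formula gives $|x^{-n}W(\ay x)|=(1-c\epsilon)|G_0(\ay x)|^2$. Also $(\ay x)^{-n}W(\ay x)=|G(\ay x)|^2-c|G(1+\ay x)|^2$. This last quantity is positive, since it never vanishes and is positive near $x=0$. Dividing by $|G_0(\ay x)|^2$, we find
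\[
|E(\ay x)|^2=1-c\epsilon+c\epsilon\,r(x)\,|E(1+\ay x)|^2,\qquad r(x):=\prod_j\frac{x^2}{\frac14+(x+y_j)^2}.
\]
Here $0\le r\le1$, because $(\frac14+(x+y)^2)(\frac14+(x-y)^2)\ge x^4$ when $|y|\le\frac12$. The maximum principle now gives, on $\re s\ge0$,
\begin{equation}\label{E}
1-\epsilon\le|E|^2\le1\quad(c=1),\qquad1-\epsilon^2\le|E|^2\le1+\epsilon\quad(c=-1).
\end{equation}
In both cases the harmonic function $\log|E|$ has oscillation at most $-\frac12\log(1-\epsilon)$. By Poisson's formula, its normal derivative at distance $\frac12$ from the boundary is at most $\frac2\pi$ times the oscillation. So $|\re(E'/E)|\le\epsilon/3$ on $\re s=\frac12$. With $\psi=\Gamma'/\Gamma$, this yields
\[
\Theta'(y)\ge\log\alpha+\sum_j\re\psi(1+\ay(y+y_j))-n\re\psi(\tfrac12+\ay y)-\frac\epsilon3 .
\]

For $k\ge1$, $|y|\le\frac12$ and real $y'$, we have
\[
\frac1{k^2+(y+y')^2}+\frac1{k^2+(y-y')^2}\le\frac2{k^2+y^2};
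\]
after clearing denominators this follows from $3y^2\le k^2+y'^2$. So the series for $\psi$ shows that the sum over $j$ is at least $n\re\psi(1+\ay y)$. The same series gives
\begin{align*}
\re\psi(1+\ay y)-\re\psi(\tfrac12+\ay y)&=\log4-\sum_{k\ge1}\frac{(-1)^{k-1}8y^2}{k(k^2+4y^2)}\\
&\ge\log4-2+\frac2{1+4y^2}.
\end{align*}
Now $\log\alpha\ge n$ and $\log4>1.38629$, while $\epsilon/3\le e^{-6}/3<0.00029\,n$. This proves \eqref{apriori}.

From \eqref{good} and \eqref{apriori} we get the inequalities of part (a). We also get $|T(y_j)|<\pi/4$, so $|y_j|<0.374$.

\subsubsection*{Step 4: Every $\alpha\ge e^n$ is good}
The good set is closed. Indeed, along a convergent sequence of good values we may assume that the $y_j$ converge in $[-0.374,0.374]$. By \eqref{E}, the limit of $G$ has no zeros in $\re s\ge0$. So \eqref{good} passes to the limit.

The good set is also open in $[e^n,\infty)$. Under a small change of $\alpha$, the function $\hat G$ stays bounded away from zero. The zeros of $W$ stay simple, so they stay on $\re s=\frac12$ by the symmetry $s\mapsto1-\bar s$. The numbers $\Theta(y_j)$ vary continuously and lie in $\frac\pi4\ZZ$ by \eqref{quant}, so they are constant.

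It remains to show that large $\alpha$ are good. By \eqref{limit}, $G$ then has no zeros in $\re s\ge0$, and $W$ has $n$ zeros, which tend to $\frac12$. So Step 2 applies. On a fixed disc about $\frac12$ we have $\tau'/\tau=-2\log\alpha+O(1)$. Hence in this disc $|\tau|=1$ only on $\re s=\frac12$, and $\tau^2\mp1$ has only simple zeros. By \eqref{quant}, the zeros of $W$ are simple and have the form $\frac12+\ay y_j$, with $y_j$ real; we number them in increasing order. Moreover $\Theta'=\log\alpha+O(1)$ near $0$, and the differences $\Theta(y_{j+1})-\Theta(y_j)$ are positive multiples of $\pi/2$.

On the unit circle $\varrho_\U\le\pi/(2\log\alpha)$, by comparison with the annulus $\alpha^{-1}<|t|<\alpha$. In the frame $e_p/\|e_p\|$, the Hermitian part of the connection along this circle is tridiagonal. Its diagonal is zero, and its other entries have modulus $e^{w_p/2}$. The tridiagonal matrix with zero diagonal and entries $\sqrt{p(n-p)}$ has norm $n-1$. So by Lemma \ref{growth}(a), the Hermitian part has norm at most $(n-1)\pi/(4\log\alpha)$. The eigenvalues of $M$ are $-e^{2\pi y_j}$, and integrating around the circle gives
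\[
|y_j|\log\alpha\le(n-1)\pi/4 .
\]
Thus $|\Theta(y_j)|\le(n-1)\pi/4+o(1)$. All the differences must equal $\pi/2$, and $\alpha$ is good. This proves (a).

For (b), the lattice gives $\A$ a rational structure for which $q$ and the two lines \eqref{lines} are rational. After scaling, this structure is $\QQ[q]$. So some nonzero multiple of $\tau e^{-\ay\vartheta s}$ equals $F(q)$ with $F\in\QQ[x]$. By \eqref{good}, $F(q_j)$ is a fixed multiple of $(-1)^je^{\vartheta y_j}$. Taking $j=0$ shows that the multiple is $F(-1)\in\QQ^\times$, and we divide by it. \qed

\section{High order and low order}\label{S5}

We now prove Theorem \ref{rigid}. The roots of $R\in\QQ[t]$ have different moduli, so they are real. By Proposition \ref{exist}, a real rescaling of $t$ turns $D$ into $D_\alpha$, with $c\alpha^2=t_2/t_1$.

For $n\ge3$ and $j>0$, put $z_j:=2\sinh\pi y_j$. The numbers $z_j^2=-q_j-q_j^{-1}-2$ are distinct positive algebraic integers, permuted by the Galois group. Proposition \ref{neck}(a) gives $T(y_j)\le\pi j/(2n)$, that is,
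\[
z_j\le Z(2j/n),\qquad Z(v):=2\sinh\bigl(\pi\,T^{-1}(\pi v/4)\bigr).
\]

We need some bounds for the increasing function $Z$. In the table, $T(y)>\pi v/4$, and the last row exceeds $2\sinh\pi y$.
\[
{\small\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccc}
v&2/15&1/4&2/7&2/5&4/7&2/3&8/11&3/4&14/15\\ \hline
y&.044&.083&.0951&.1343&.196&.2319&.256&.265&.3427\\
Z(v)<&.278&.528&.607&.870&1.311&1.590&1.788&1.865&2.595
\end{array}}
\]
In general, let $0<v\le1$ and $y=T^{-1}(\pi v/4)$. Concavity gives $y\le0.374v$. In this range $T(y)\ge2.386y-\frac83y^3\ge2.386y\,e^{-1.22y^2}$. Since $\sinh x\le xe^{x^2/6}$, we obtain
\begin{equation}\label{Zbound}
Z(v)\le2.07\,v\,e^{0.41v^2}.
\end{equation}
Stirling's formula gives $\prod_{i=1}^k\frac{2i-1}{2k}<\sqrt2\,e^{-k}$, and $\sum_{i=1}^k(\frac{2i-1}{2k})^2<k/3$. So whenever the arguments lie in $(0,1]$,
\begin{equation}\label{prod}
\prod_{i=1}^kZ\Bigl(x\,\frac{2i-1}{2k}\Bigr)<\sqrt2\,\Bigl(0.874\,x\,e^{0.41(x^2-1)/3}\Bigr)^k .
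\end{equation}

\subsection{Even $n\ge4$}
The product $\prod_{j>0}z_j^2$ is a positive integer. But for $n\ge6$, \eqref{prod} with $x=1$ and $k=n/2$ gives $\prod z_j<\sqrt2\,(0.874)^3<1$. For $n=4$, the table gives $\prod z_j<0.528\cdot1.865<1$. So this case cannot occur.

\subsection{Odd $n\ge5$}
Put $m=\frac{n-1}2$, and let $\Pi_n$ be the product of the $z_j$ over odd $j>0$. By Proposition \ref{neck}(b), an automorphism taking $q_j$ to $q_{j'}$ takes $(-1)^je^{\vartheta y_j}$ to $(-1)^{j'}e^{\vartheta y_{j'}}$. This has the following consequences, valid for all odd $n\ge3$.

If $c=1$, the Galois group preserves the parity of $j$. Hence
\begin{equation}\label{split}
\prod_{j>0\text{ odd}}(X-z_j^2)\ \text{ and }\prod_{j>0\text{ even}}(X-z_j^2)\ \text{ lie in }\ZZ[X],
\end{equation}
and in particular $\Pi_n\ge1$.

If $c=-1$, the Galois group permutes the nonzero algebraic integers $2+(-1)^j2\cosh\pi y_j$, $j>0$. Their product has modulus at least $1$. Taking square roots, and using that the $y_j$ increase, we get
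\begin{equation}\label{minus}
1\le\prod_{j\text{ odd}}2\sinh\frac{\pi y_j}2\prod_{j\text{ even}}2\cosh\frac{\pi y_j}2\le
\begin{cases}\Pi_n/2&(m\text{ odd}),\\ \Pi_n\cosh\frac{\pi y_m}2&(m\text{ even}).\end{cases}
\end{equation}

\emph{Suppose $n=4k+1$.} The table gives $\Pi_5<0.87$ and $\Pi_9<0.528\cdot1.590<0.84$. For $k\ge3$, apply \eqref{prod} with $x=4k/n$. As $x^k\le\frac45$, we get $\Pi_n<0.76$. Also $y_m\le0.374\cdot2m/n$, so $\cosh\frac{\pi y_m}2$ is less than $1.113$ for $n=5$, and less than $1.178$ always. Thus $\Pi_n\cosh\frac{\pi y_m}2<1$. This contradicts \eqref{split} or \eqref{minus}, according to the sign of $c$.

\emph{Suppose $n=4k-1$, $k\ge2$.} With $x=4k/n$ we have $k(x-1)\le\frac27$ and $k(x^2-1)\le\frac{30}{49}$. So \eqref{prod} gives $\Pi_n<2.05\,(0.874)^k$. This is less than $2$, so $c=1$ by \eqref{minus}. For $k\ge6$ it is less than $1$, contradicting \eqref{split}. The same contradiction arises for $n=19$ and $n=15$, since \eqref{Zbound} and the table give
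\begin{align*}
\Pi_{19}&\le945\,(4.14/19)^5\,e^{0.41\cdot660/361}<0.99,\\
\Pi_{15}&<0.278\cdot0.870\cdot1.590\cdot2.595<0.998 .
\end{align*}

For $n=11$, the table gives $z_2<0.870$ and $z_4<1.788$, so $z_2^2+z_4^2<4$. By \eqref{split}, $z_2^2$ and $z_4^2$ must be the roots of $X^2-3X+1$. Then $y_2=0.0968\ldots$ and $y_4=0.2354\ldots$, so $T(y_4)-T(y_2)>0.30>\pi/11$. This contradicts Proposition \ref{neck}(a).

For $n=7$, $z_2^2$ is an integer less than $1.311^2$, so $z_2=1$ and $T(y_2)<0.357$. By Proposition \ref{neck}(a), $T(y_3)<0.357+\pi/14<3\pi/16$, so $z_3<1.865$. Also $z_1^2<0.607^2<0.37$. The integer $z_1^2+z_3^2$ is therefore at most $3$. But then $z_1^2z_3^2<0.37\cdot2.63<1$, contradicting \eqref{split}.

\subsection{$n=3$}
Consider any $\ZZ$-polarized $D_\alpha$ with $\alpha\ge e^3$. Then $z_1<1.590$. So $c=1$ by \eqref{minus}, and $z_1^2\in\{1,2\}$.

We claim that $z_1$ determines $\alpha$. Give $\CC^\times$ orbifold points of order $2$ at $t_1$ and $t_2$, and let $\mathfrak z(t)$ be the developing map to the upper half-plane. The functions $R^{-1/2}\mathfrak z^k/\delta\mathfrak z$ ($k=0,1,2$) satisfy the hypotheses of Lemma \ref{shape}. They are the periods of the symmetric square of the uniformizing variation, twisted by the sign character of $\sqrt R$. By Proposition \ref{exist}, they are the solutions of $D_\alpha$.

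The reflections $t\mapsto\bar t$ and $t\mapsto1/\bar t$ are isometries of the orbifold. So the unit circle is a closed geodesic, and its length is $2\pi y_1$. The upper half of the unit disc is a geodesic quadrilateral with one ideal vertex and three right angles. Such a quadrilateral is determined by the length of one finite side, here $\pi y_1$. This proves the claim.

So there are at most two such $\alpha$, and we can exhibit two. One is $\alpha=(1+\sqrt2)^4$, from $\phi_3$. For the other, take the Fricke extension of $\Gamma_0(5)$, whose symmetric square preserves a lattice. It has one cusp and three elliptic points, all of order $2$. For the Hauptmodul $J=h+22+125/h$, with $h=(\eta(\mathfrak z)/\eta(5\mathfrak z))^6$, the elliptic points lie at $J=0$ and $J=22\pm10\sqrt5$. The double cover
\[
J=\tfrac14(22-10\sqrt5)(2-t-t^{-1})
\]
is branched at two of them. It is the orbifold above with $\alpha+\alpha^{-1}=248+110\sqrt5$.

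For $D\in\QQ[t,\delta]$, the number $(\alpha+\alpha^{-1})^2=a^2/C$ is rational. This excludes the second value. By uniqueness, $D$ is Ap\'ery's operator rescaled by $k=a/34\in\QQ^\times$.

\subsection{$n=2$}
Here the monodromy lies in $\mathrm{SL}_2(\ZZ)$, and is unipotent and nontrivial at all four punctures. So $\V$ comes from a semistable elliptic surface with four singular fibers. By Beauville's theorem \cite{Be} there are six such surfaces. Up to M\"obius transformations, their sets of singular values are equianharmonic, harmonic, $\{0,\infty,1,-8\}$, or $\{0,\infty,\varepsilon^5,-\varepsilon^{-5}\}$, where $\varepsilon=\frac{1+\sqrt5}2$.

The only cross-ratios of modulus greater than $9$ among these are $-\varepsilon^{10}$ and $1+\varepsilon^{10}$. Since $t_2/t_1+t_1/t_2$ is rational and $1+\varepsilon^{10}$ has norm $125$, we must have $t_2/t_1=-\varepsilon^{10}$. By uniqueness, $D$ is Ap\'ery's operator rescaled by $k=a/11\in\QQ^\times$. This completes the proof of Theorem \ref{rigid}, and hence of Theorem \ref{main}. \qed

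\begin{rem}
The quantization condition can be checked on Ap\'ery's third-order operator. There $\alpha=(1+\sqrt2)^4$ and $e^{2\pi y_1}=2+\sqrt3$. One finds $-\arg G_0(\frac12+\ay y_1)\approx1.5708$, as \eqref{good} and \eqref{E} predict.
\end{rem}

\begin{rem}
Some bound on $t_2/t_1$ is needed in Theorem \ref{rigid}, as the near-examples of \cite[\S5.3]{Ke} show for $n=3$. We do not know whether $\ZZ$-polarized Ap\'ery operators of order $n\ge4$ exist with $|t_2/t_1|<e^{2n}$. Our arguments also do not address pencils with $\delta_\phi>2$, or non-principal pencils such as those proposed in \cite[\S5.4]{Ke}.
\end{rem}

\end{document}
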